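\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{{\sf cl}}
\newcommand{\Clop}{{\sf Clop}}
\newcommand{\pow}{\mathcal P}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\I}{\mathcal I}
\newcommand{\cc}{\mathfrak c}
\newcommand{\OCA}{\mathrm{OCA}_{\mathrm T}}
\newcommand{\MA}{\mathrm{MA}(\sigma\text{-linked})}

\begin{document}

\title[Open maps onto $\omega^*$]{On a problem of Hart and van Mill about open maps onto $\omega^*$}
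\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart and van Mill asked which compact zero-dimensional $F$-spaces admit an open map onto $\omega^*$. We show in ZFC that every such space is a crowded almost $P$-space, and that the converse holds for spaces of weight at most $\cc$ if and only if the Continuum Hypothesis holds. We also settle the problem for all closed $P$-sets of $\omega^*$ given by analytic ideals. In particular, the $P$-set of the density zero ideal has no open map onto $\omega^*$, while the existence of such a map for the $P$-set of the summable ideal is independent of ZFC.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In their list of problems on $\beta\mathbb N$ \cite{HvM25}, which updates their chapter \cite{HvM90} of \emph{Open Problems in Topology}, Hart and van Mill ask the following about the remainder $\omega^*=\beta\omega\setminus\omega$ (see \cite[Question~18]{HvM25}):
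\begin{itemize}
\item[{\bf Q1}:] Which compact zero-dimensional $F$-spaces admit an open map onto $\omega^*$?
\item[{\bf Q2}:] In particular, do the closed $P$-sets $F_d$ and $F_\Sigma$ of $\omega^*$, determined by the density zero ideal and the summable ideal, admit such maps?
\end{itemize}
We prove in ZFC that a compact $F$-space with an open map onto $\omega^*$ is a crowded almost $P$-space (see \cref{cor: necessary}). Under the Continuum Hypothesis (CH), this solves {\bf Q1} for spaces of weight at most $\cc$, and so for all closed subspaces of $\omega^*$: the only such space is $\omega^*$ itself (see \cref{thm: Q1}). We then show that the sufficiency of our condition in weight at most $\cc$ is equivalent to CH (see \cref{thm: CH}). We solve {\bf Q2} completely: the answer is negative for $F_d$ and independent of ZFC for $F_\Sigma$. Both facts are instances of a classification covering every analytic $P$-ideal (see \cref{thm: ideals}). For spaces of weight greater than $\cc$ we obtain the necessary condition and a reduction, but not an intrinsic characterization.

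The problem is related to the work of van Douwen \cite{vD90}, who used open maps to carry properties of $\omega^*$ over to other remainders. Its algebraic form asks which Boolean algebras with the countable separation property contain $\pow(\omega)/\fin$ as a relatively complete subalgebra. Continuous surjections are much easier to find than open ones. For instance, it is observed in \cite[Question~17]{HvM25} that a single finite-to-one function on $\omega$ induces an open map of $\omega^*$ onto itself which sends both $F_d$ and $F_\Sigma$ onto $\omega^*$, and it is left open there whether the two restrictions are open. We will see that neither is.

Parovi\v{c}enko \cite{Par63} characterized $\omega^*$ under CH, and van Douwen and van Mill \cite{vDvM78} proved that his characterization implies CH. Our \cref{thm: CH} strengthens the latter result: CH already follows if every Parovi\v{c}enko space has an open map onto $\omega^*$. Just and Krawczyk \cite{JK84} proved that CH makes $\pow(\omega)/\I$ isomorphic to $\pow(\omega)/\fin$ for every $F_\sigma$-ideal $\I$. Thus the positive half of the independence result for $F_\Sigma$ is a consequence of their work. What is new in our answer to {\bf Q2} are the two negative statements.

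Our approach has three parts. First, in an $F$-space a nowhere dense zero-set can be used to manufacture an open set whose image is too thin to be open in $\omega^*$. Second, we combine a Parovi\v{c}enko space having a point of character $\omega_1$ with one whose clopen algebra has the weak Freese-Nation property. Both features pass to open images, and $\omega^*$ can have both only under CH. Third, we show that an open map from a nonclopen $P$-set given by an $F_\sigma$-ideal must be undefinable on some clopen piece. Farah's lifting theorem \cite{Far00,Far24} says that this cannot happen under forcing axioms.

After the preliminaries of \cref{sec: prelims}, these three parts are carried out in \cref{sec: almost P,sec: CH,sec: ideals}, respectively. \cref{sec: conclusions} describes what remains open.

\section{Preliminaries}\label{sec: prelims}

Our references are \cite{vM84} for $\omega^*$ and \cite{Kop89} for Boolean algebras. All spaces are nonempty and Hausdorff, and all maps between spaces are continuous. We write $\cl$ for closure, $\cc$ for $2^\omega$, and $X\subseteq^*Y$ when $X\setminus Y$ is finite. For $X\subseteq\omega$, the clopen subset of $\omega^*$ determined by $X$ is $X^*$. Every nonempty clopen subset of $\omega^*$ has this form and is homeomorphic to $\omega^*$.

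A compact space is an \emph{$F$-space} if every bounded real-valued continuous function on a cozero-set extends continuously to the whole space. Equivalently, disjoint open $F_\sigma$-sets have disjoint closures. This property is inherited by closed subspaces. A space is \emph{crowded} if none of its points is isolated, and an \emph{almost $P$-space} if its nonempty $G_\delta$-sets have nonempty interior. For compact spaces it suffices to check the last condition for zero-sets. A \emph{Parovi\v{c}enko space} is a compact zero-dimensional crowded $F$-space of weight $\cc$ that is an almost $P$-space. The basic example is $\omega^*$.

\begin{theorem}[Parovi\v{c}enko \cite{Par63}]\label{thm: Par}
Under \emph{CH}, all Parovi\v{c}enko spaces are homeomorphic to $\omega^*$.
\end{theorem}

Let $K$ be compact and zero-dimensional, with clopen algebra $A=\Clop(K)$. Call $L,R\subseteq A$ \emph{orthogonal} if $l\wedge r=0$ for all $l\in L$ and $r\in R$. Then $K$ is crowded iff $A$ is atomless, $K$ is an $F$-space iff $A$ satisfies (S), and $K$ is an almost $P$-space iff $A$ satisfies (D), where:
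\begin{itemize}
\item[(S)] for all countable orthogonal $L,R\subseteq A$ there is $x\in A$ with $l\le x$ and $r\le\neg x$ for all $l\in L$ and $r\in R$;
\item[(D)] every decreasing sequence of nonzero elements of $A$ has a nonzero lower bound.
\end{itemize}

The next two lemmas are standard.

\begin{lemma}\label{lem: almost P}
Let $L$ be a compact crowded almost $P$-space.
\begin{enumerate}
\item If $O_n$ $(n\in\omega)$ are nonempty open subsets of $L$, then there are pairwise disjoint nonempty cozero-sets $W_n\subseteq O_n$.
\item The weight of $L$ is at least $\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pick $y_n\in O_n$ and let $D=\{y_n\mid n\in\omega\}$. If $O$ is nonempty and open, then $O\setminus D$ is a $G_\delta$-set, which is nonempty by the Baire Category Theorem. So it has nonempty interior, and hence $D$ is nowhere dense. Recursively choose nonempty cozero-sets $W_n$ with
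\[
\cl(W_n)\subseteq O_n\setminus\Big(\cl(D)\cup\bigcup\nolimits_{m<n}\cl(W_m)\Big).
\]
This is possible because the open set $O_n\setminus\bigcup_{m<n}\cl(W_m)$ contains $y_n$.

(2) Choose nonempty open sets $O_s$ for $s\in2^{<\omega}$ so that $O_{s0}$ and $O_{s1}$ have disjoint closures contained in $O_s$. The intersections along the branches are $\cc$ pairwise disjoint nonempty $G_\delta$-sets, and each has nonempty interior.
\end{proof}

\begin{lemma}\label{lem: open maps}
Let $f$ be an open map of a compact space $K$ onto a space $L$.
\begin{enumerate}
\item If $K$ is zero-dimensional, an $F$-space, or an almost $P$-space, then $L$ has the same property.
\item If $L$ is crowded, then so is $K$.
\item The character of $f(x)$ is at most that of $x$.
\item If $L=\omega^*$, then each nonempty clopen subset of $K$ has an open map onto $\omega^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
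The map $f$ sends clopen sets to clopen sets and a local base at $x$ to a local base at $f(x)$. This gives (2), (3), (4), and the first case of (1). The second case follows from the identity $f^{-1}[\cl(U)]=\cl(f^{-1}[U])$. For the third, if $G\subseteq L$ is a nonempty $G_\delta$-set, then $f$ sends the nonempty interior of $f^{-1}[G]$ into the interior of $G$.
\end{proof}

\section{Open maps and almost $P$-spaces}\label{sec: almost P}

Open images of compact almost $P$-spaces are almost $P$-spaces. In this section we show that for $F$-spaces the implication can be reversed, provided the image is crowded.

\begin{theorem}\label{thm: pull back}
Let $f$ be an open map of a compact $F$-space $K$ onto a crowded almost $P$-space $L$. Then $K$ is an almost $P$-space.
\end{theorem}

\begin{proof}
Suppose not. Then there is a map $g:K\to[0,1]$ such that $Z=g^{-1}(0)$ is nonempty and nowhere dense. So the range of $g$ contains a strictly decreasing sequence $(r_n)$ with limit $0$. Choose pairwise disjoint open intervals $J_n$ with $r_n\in J_n\subseteq(0,2r_n)$ and set $V_n=g^{-1}[J_n]$. The sets $V_n$ are nonempty, open, and pairwise disjoint, and they form a locally finite family in $K\setminus Z$.

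Each $f[V_n]$ is open, so \cref{lem: almost P}(1) provides pairwise disjoint nonempty cozero-sets $W_n\subseteq f[V_n]$. Let $W=\bigcup_nW_n$. Pick $x_n\in V_n\cap f^{-1}[W_n]$ and a map $h_n:K\to[0,1]$ that is $1$ at $x_n$ and vanishes outside $V_n\cap f^{-1}[W_n]$. The sum $\sum_nh_n$ is bounded and continuous on the cozero-set $K\setminus Z$. As $K$ is an $F$-space, this function on $K\setminus Z$ has a continuous extension $h$ to $K$. Put
\[
N=\{x\in K\mid h(x)>1/2\}.
\]

\begin{claim}\label{clm: thin image}
$f[N]\subseteq\cl(W)$ and $f[N]\not\subseteq W$.
\end{claim}

\begin{proof}
We have $N\setminus Z\subseteq f^{-1}[W]$. Since $N$ is open and $Z$ is nowhere dense, $N\subseteq\cl(N\setminus Z)$. The first assertion follows by continuity of $f$.

Let $x$ be a cluster point of the sequence $(x_n)$. From $h(x_n)=1$ we get $h(x)=1$, so $x\in N$. Also, $f(x)$ is a cluster point of the sequence $(f(x_n))$. The open set $W_m$ contains $f(x_n)$ only for $n=m$, so $f(x)\notin W_m$. Thus $f(x)\in f[N]\setminus W$.
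\end{proof}

The set $f[N]$ is open and $W$ is an $F_\sigma$-set. By \cref{clm: thin image}, $f[N]\setminus W$ is therefore a nonempty $G_\delta$-set contained in the nowhere dense set $\cl(W)\setminus W$. This is impossible in the almost $P$-space $L$.
\end{proof}

Together with \cref{lem: open maps}(2), this gives a necessary condition that involves no assumption on weight or dimension.

\begin{corollary}\label{cor: necessary}
A compact $F$-space that admits an open map onto $\omega^*$ is a crowded almost $P$-space.
\end{corollary}

\begin{theorem}\label{thm: Q1}
Assume \emph{CH}. For a compact zero-dimensional $F$-space $K$, the following are equivalent:
\begin{enumerate}
\item $K$ admits an open map onto $\omega^*$;
\item $K$ is an almost $P$-space that admits an open map onto some crowded space of weight at most $\cc$.
\end{enumerate}
If the weight of $K$ is at most $\cc$, then they are also equivalent to each of:
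\begin{enumerate}
\item[(3)] $K$ is a crowded almost $P$-space;
\item[(4)] $K$ is homeomorphic to $\omega^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cref{cor: necessary}, (1) implies (2) and (3). The image in (2) is a Parovi\v{c}enko space by Lemmas~\ref{lem: open maps}(1) and~\ref{lem: almost P}(2), so (2) implies (1) by \cref{thm: Par}. If the weight of $K$ is at most $\cc$, then (3) implies (4) by \cref{lem: almost P}(2) and \cref{thm: Par}. That (4) implies (1) is trivial.
\end{proof}

\begin{remark}\label{rem: weight}
The $F$-space hypothesis is needed in \cref{cor: necessary}, as the projection $\omega^*\times2^\omega\to\omega^*$ shows. The bound on the weight is needed for (3) to imply (1). Indeed, let $K$ be the Stone space of a $\cc^+$-saturated atomless Boolean algebra. Then $K$ is a crowded $F$-space in which every nonempty intersection of at most $\cc$ open sets has nonempty interior. The last property passes to open images, and it fails in $\omega^*$, where every singleton is such an intersection.
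\end{remark}

\section{The necessity of the Continuum Hypothesis}\label{sec: CH}

We now construct in ZFC a Parovi\v{c}enko space that has an open map onto $\omega^*$ only if CH holds. It is the disjoint union of two spaces $S$ and $T$.

\subsection{The space $S$}

The first summand is due to van Douwen and van Mill. We include the short argument.

\begin{lemma}[\cite{vDvM78}]\label{lem: S}
There is a Parovi\v{c}enko space $S$ with a point of character at most $\omega_1$.
\end{lemma}

\begin{proof}
Take a strictly decreasing sequence $(c_\alpha)_{\alpha<\omega_1}$ in $\pow(\omega)/\fin$. Let $B$ be the subalgebra of all $a$ such that $c_\alpha\le a$ or $c_\alpha\le\neg a$ for some $\alpha$, and let $S$ be its Stone space. The $c_\alpha$ generate an ultrafilter of $B$, which is the required point.

If $b$ is disjoint from some $c_\alpha$, then all elements below $b$ belong to $B$. Every nonzero $a\in B$ lies above a nonzero $b$ of this kind, namely $a$ itself or some $c_\alpha\wedge\neg c_{\alpha+1}$. So $B$ is atomless.

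Given countably many elements of $B$, there is one $\alpha$ such that each of them is above $c_\alpha$ or disjoint from it. For (S), let $x\in\pow(\omega)/\fin$ separate $L$ from $R$. Replace $x$ by $x\vee c_\alpha$ if some member of $L$ is above $c_\alpha$, and by $x\wedge\neg c_\alpha$ otherwise. The result is a separating element of $B$. For (D), either $c_\alpha$ is a lower bound of the given sequence, or some term is disjoint from $c_\alpha$. In the second case any nonzero lower bound in $\pow(\omega)/\fin$ belongs to $B$. Finally, $S$ has weight $\cc$ by \cref{lem: almost P}(2).
\end{proof}

By \cref{lem: open maps}(3), an open map of $S$ onto $\omega^*$ produces a point of character at most $\omega_1$ in $\omega^*$. Such points can exist when CH fails (see, e.g., \cite{BL79}), so a second obstruction is needed.

\subsection{The space $T$}

\begin{definition}[\cite{FKS96}]
A \emph{WFN-function} on a Boolean algebra $A$ is a function $F$ from $A$ to the countable subsets of $A$ such that whenever $a\le b$, there is $d\in F(a)\cap F(b)$ with $a\le d\le b$. If such a function exists, then $A$ has the \emph{weak Freese-Nation property} (WFN).
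\end{definition}

\begin{lemma}\label{lem: WFN down}
Let $f$ be an open map of a compact zero-dimensional space $K$ onto $L$. If $\Clop(K)$ has the WFN, then so does $\Clop(L)$.
\end{lemma}

\begin{proof}
Let $F$ be a WFN-function on $\Clop(K)$. For $U\in\Clop(L)$ set $G(U)=\{f[D]\mid D\in F(f^{-1}[U])\}$, a countable subset of $\Clop(L)$. If $f^{-1}[U]\subseteq D\subseteq f^{-1}[V]$, then $U\subseteq f[D]\subseteq V$. So $G$ is a WFN-function.
\end{proof}

We obtain $T$ by repeatedly filling countable cuts. This method of building algebras with the WFN is known; see \cite{DH02,Ges02,AB11}. We give the details because we cannot make any assumption on $\cc$, not even regularity. Let $\langle L\rangle$ denote the ideal generated by $L$.

\begin{lemma}\label{lem: one step}
Let $F$ be a WFN-function on $A$, and let $L,R\subseteq A$ be countable and orthogonal. There are a Boolean algebra $A'$, generated over $A$ by one element $x$, and a WFN-function $F'$ on $A'$ extending $F$, such that for all $a\in A$,
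\[
a\le x\ \text{ iff }\ a\in\langle L\rangle,\qquad a\le\neg x\ \text{ iff }\ a\in\langle R\rangle.
\]
\end{lemma}

\begin{proof}
Let $A'=A/\langle R\rangle\times A/\langle L\rangle$, and write $[a,b]$ for $(a/\langle R\rangle,b/\langle L\rangle)$. Since $\langle L\rangle\cap\langle R\rangle=\{0\}$, we may identify $a\in A$ with $[a,a]$. Set $x=[1,0]$. Then $[a,b]=(a\wedge x)\vee(b\wedge\neg x)$, and the displayed equivalences hold. Moreover,
\[
[a,b]\le[a',b']\quad\text{iff}\quad a\le a'\vee r\ \text{ and }\ b\le b'\vee l \tag{\dag}
\]
for some finite joins $r$ of members of $R$ and $l$ of members of $L$.

For each $y\in A'\setminus A$ fix $a_y,b_y\in A$ with $y=[a_y,b_y]$. Let $D_y$ be the countable subalgebra of $A$ generated by $L\cup R\cup\{a_y,b_y\}$, and put
\[
G_y=\bigcup\{F(z)\mid z\in D_y\},\qquad F'(y)=\{[d,e]\mid d,e\in G_y\}.
\]
Note that $G_y\subseteq F'(y)$. On $A$, let $F'$ agree with $F$. Given $y\le y'$, not both in $A$, we must find an element of $F'(y)\cap F'(y')$ between them.

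\emph{Case 1.} Neither $y$ nor $y'$ is in $A$. By (\dag), $a_y\le a_{y'}\vee r$ and $b_y\le b_{y'}\vee l$ for suitable $r$ and $l$. The left-hand sides are in $D_y$ and the right-hand sides in $D_{y'}$. So there are $d,e\in G_y\cap G_{y'}$ with $a_y\le d\le a_{y'}\vee r$ and $b_y\le e\le b_{y'}\vee l$. Then $[d,e]$ is as required.

\emph{Case 2.} Only $y$ is in $A$. By (\dag), there are $r$ and $l$ such that $z=(a_{y'}\vee r)\wedge(b_{y'}\vee l)$ satisfies $y\le z\le y'$. As $z\in D_{y'}$, an element of $F(y)\cap F(z)$ between $y$ and $z$ is as required.

\emph{Case 3.} Only $y'$ is in $A$. The argument of Case 2, applied to $\neg y'\le[\neg a_y,\neg b_y]$, gives $z\in D_y$ with $\neg y'\le z\le\neg y$. Now take an element of $F(\neg z)\cap F(y')$ between $\neg z$ and $y'$.
\end{proof}

\begin{proposition}\label{prop: T}
There is a Parovi\v{c}enko space $T$ such that $\Clop(T)$ has the WFN.
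\end{proposition}

\begin{proof}
We build an increasing chain $(A_\alpha,F_\alpha)_{\alpha\le\cc}$ of Boolean algebras of size at most $\cc$ with WFN-functions. Start with the two-element algebra and take unions at limit stages. Fix a bijection $p:\cc\times\cc\to\cc$ with $p(\beta,\gamma)\ge\beta$. Once $A_\beta$ is defined, list its orthogonal pairs of countable subsets as $(L_{\beta\gamma},R_{\beta\gamma})_{\gamma<\cc}$, allowing repetitions. For $\alpha=p(\beta,\gamma)$, obtain $(A_{\alpha+1},F_{\alpha+1})$ by applying \cref{lem: one step} to $(A_\alpha,F_\alpha)$ and $(L_{\beta\gamma},R_{\beta\gamma})$.

The algebra $A=A_\cc$ has the WFN. Since $\cc$ has uncountable cofinality, each orthogonal pair of countable subsets of $A$ is treated at some stage. So (S) holds.

Let $(c_n)$ be a decreasing sequence of nonzero elements, and let $x$ be an element adjoined for $L=\varnothing$ and $R=\{\neg c_n\mid n\in\omega\}$. Then $x\le c_n$ for all $n$. We have $x\neq0$ because $1\notin\langle R\rangle$, and $x\neq c_0$ because $c_0\notin\langle L\rangle$. This proves (D) and, by taking constant sequences, that $A$ is atomless. The Stone space $T$ of $A$ has weight $\cc$ by \cref{lem: almost P}(2).
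\end{proof}

\subsection{Combining the two obstructions}

Fuchino, Geschke, and Soukup \cite{FGS01} showed that the WFN of $\pow(\omega)$ makes the usual cardinal invariants behave as in a Cohen model. The following lemma is a statement of this kind, and we do not claim it as new. We give a direct proof.

\begin{lemma}\label{lem: WFN and u}
If $\pow(\omega)/\fin$ has the WFN and $\omega^*$ has a point of character at most $\omega_1$, then \emph{CH} holds.
\end{lemma}

\begin{proof}
Replace $\omega$ by a vector space $V$ of countably infinite dimension over the two-element field. Choosing representatives, we obtain for each $X\subseteq V$ a countable family $F(X)\subseteq\pow(V)$ such that $X\subseteq^*Y$ implies $X\subseteq^*D\subseteq^*Y$ for some $D\in F(X)\cap F(Y)$. Call $D\subseteq V$ \emph{thin} if its span has infinite codimension.

\begin{claim}\label{clm: avoid thin}
For any thin sets $D_n$ $(n\in\omega)$, some infinite $B\subseteq V$ meets each $D_n$ in a finite set.
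\end{claim}

\begin{proof}
Any $k$ thin sets are contained in $k$ subspaces of codimension $k$. The intersection $W$ of these subspaces has finite codimension, and their images cover at most the fraction $k2^{-k}<1$ of the finite set $V/W$. So finitely many thin sets never cover $V$. Since singletons are thin, we may pick $v_n$ outside $D_0\cup\dots\cup D_n\cup\{v_m\mid m<n\}$. Let $B=\{v_n\mid n\in\omega\}$.
\end{proof}

\begin{claim}\label{clm: few functionals}
If $D$ is not thin, then only countably many linear functionals on $V$ are constant on a cofinite subset of $D$.
\end{claim}

\begin{proof}
There are countably many cofinite $D'\subseteq D$, and each spans a subspace of finite codimension. A functional that is constant on $D'$ is determined by that constant and by its values on a fixed finite set.
\end{proof}

By recursion on $\alpha<\omega_1$ we define infinite sets $B_\alpha$ and $B_{\alpha,\xi}$ $(\xi<\omega_1)$. At stage $\alpha$ consider the countable family
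\[
\mathcal N_\alpha=\bigcup\{F(B_{\beta,\xi})\mid\beta,\xi<\alpha\}.
\]
By \cref{clm: avoid thin}, there is an infinite $B_\alpha$ that meets each thin member of $\mathcal N_\alpha$ in a finite set. Copying the given point of $\omega^*$ to $B_\alpha$, we find infinite sets $B_{\alpha,\xi}\subseteq B_\alpha$ such that for each $X\subseteq V$ there is $\xi$ with $B_{\alpha,\xi}\subseteq^*X$ or $B_{\alpha,\xi}\subseteq^*V\setminus X$. The increasing union $\mathcal N=\bigcup_{\alpha<\omega_1}\mathcal N_\alpha$ has size at most $\omega_1$.

Suppose that $\cc>\omega_1$. There are $\cc$ linear functionals on $V$. By \cref{clm: few functionals}, one of them, say $\ell$, is not constant on a cofinite subset of any non-thin member of $\mathcal N$. Let $X_i=\ell^{-1}(i)$ for $i=0,1$. The countable family $\mathcal N\cap(F(X_0)\cup F(X_1))$ is contained in some $\mathcal N_\alpha$. Choose $\xi$ and $i$ with $B_{\alpha,\xi}\subseteq^*X_i$, and then $D\in F(B_{\alpha,\xi})\cap F(X_i)$ with
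\[
B_{\alpha,\xi}\subseteq^*D\subseteq^*X_i.
\]
Then $D\in\mathcal N\cap F(X_i)\subseteq\mathcal N_\alpha$. The second inclusion and the choice of $\ell$ show that $D$ is thin, so $D\cap B_\alpha$ is finite. This contradicts the first inclusion.
\end{proof}

\begin{theorem}\label{thm: CH}
The following are equivalent:
\begin{enumerate}
\item \emph{CH};
\item a compact zero-dimensional $F$-space of weight at most $\cc$ admits an open map onto $\omega^*$ iff it is a crowded almost $P$-space;
\item every Parovi\v{c}enko space admits an open map onto $\omega^*$;
\item the disjoint union $S\oplus T$ admits an open map onto $\omega^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
\cref{thm: Q1} shows that (1) implies (2), and (2) clearly implies (3). Since $S\oplus T$ is a Parovi\v{c}enko space, (3) implies (4).

Assume (4). By \cref{lem: open maps}(4), both $S$ and $T$ have open maps onto $\omega^*$. From the first map, $\omega^*$ has a point of character at most $\omega_1$ by Lemmas~\ref{lem: S} and~\ref{lem: open maps}(3). From the second, $\pow(\omega)/\fin$ has the WFN by \cref{prop: T} and \cref{lem: WFN down}. Now \cref{lem: WFN and u} yields CH.
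\end{proof}

\section{The $P$-sets of analytic ideals}\label{sec: ideals}

In this section $\I$ is a proper ideal on $\omega$ containing all finite sets, and $\pow(\omega)$ carries the topology of the Cantor set. Put
\[
F_\I=\omega^*\setminus\bigcup\{A^*\mid A\in\I\}.
\]
This is a compact zero-dimensional $F$-space of weight at most $\cc$. We identify its clopen algebra with $\pow(\omega)/\I$, the class $[A]$ corresponding to $F_\I\cap A^*$. The set $F_\I$ is a \emph{$P$-set} (it lies in the interior of every $G_\delta$-set containing it) exactly when $\I$ is a \emph{$P$-ideal} (every countable subfamily of $\I$ has a $\subseteq^*$-upper bound in $\I$). The sets $F_d$ and $F_\Sigma$ of {\bf Q2} correspond to
\[
\I_d=\Big\{A\ \Big|\ \lim_n\frac{|A\cap n|}{n}=0\Big\}
\quad\text{and}\quad
\I_\Sigma=\Big\{A\ \Big|\ \sum_{n\in A}\frac1{n+1}<\infty\Big\}.
\]

\subsection{Submeasures}

By a \emph{submeasure} we mean a monotone subadditive function $\varphi:\pow(\omega)\to[0,1]$ with $\varphi(\varnothing)=0$ that is lower semicontinuous, that is, $\varphi(A)=\lim_n\varphi(A\cap n)$. Such a function is countably subadditive, and each set $\{A\mid\varphi(A)\le r\}$ is closed. Let
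\[
\|A\|=\lim_n\varphi(A\setminus n)\quad\text{and}\quad\Exh(\varphi)=\{A\mid\|A\|=0\}.
\]
If $\sum_i\varphi(s_i)<\infty$ for finite sets $s_i$, then $\bigcup_is_i\in\Exh(\varphi)$.

\begin{theorem}[Solecki {\cite[Thm.~3.1]{Sol99}}]
Every analytic $P$-ideal is $\Exh(\varphi)$ for some submeasure $\varphi$.
\end{theorem}

From now on $\I=\Exh(\varphi)$ and $\varepsilon=\inf\{\|A\|\mid A\notin\I\}$. The next lemma collects known facts (see \cite{JK84,Sol99,Far00}).

\begin{lemma}\label{lem: Fsigma}
The following are equivalent:
\begin{enumerate}
\item $\varepsilon>0$;
\item $\I$ is an $F_\sigma$-subset of $\pow(\omega)$;
\item if $A_0\supseteq A_1\supseteq\cdots$ are not in $\I$, then there is $A\notin\I$ with $A\subseteq^*A_n$ for all $n$;
\item $F_\I$ is an almost $P$-space.
\end{enumerate}
Moreover, $F_\I$ is always crowded.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). The ideal $\I$ is the union of the closed sets $\{A\mid\varphi(A\setminus n)\le\varepsilon/2\}$.

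(2)$\Rightarrow$(3). Write $\I=\bigcup_n\mathcal K_n$ with each $\mathcal K_n$ compact. We may assume that $\mathcal K_n$ is closed under subsets, since the family of all subsets of members of a compact family is compact. As $A_n\notin\mathcal K_n$, some finite $s_n\subseteq A_n$ is not in $\mathcal K_n$. Take $A=\bigcup_ns_n$.

(3)$\Rightarrow$(4). A decreasing sequence in $\pow(\omega)/\I$ has decreasing representatives, so (3) gives (D).

(4)$\Rightarrow$(1). Suppose $\varepsilon=0$. After deleting finite sets, we find $A_k\notin\I$ with $\varphi(A_k)\le2^{-k}$. The sets $C_k=\bigcup_{j\ge k}A_j$ decrease, are not in $\I$, and satisfy $\varphi(C_k)\le2^{1-k}$. If $[D]\le[C_k]$ for all $k$, then $\|D\|=0$. So (D) fails.

Finally, any $A\notin\I$ contains pairwise disjoint finite sets $s_n$ with $\varphi(s_n)>\|A\|/2$. Neither $\bigcup_ns_{2n}$ nor $\bigcup_ns_{2n+1}$ is in $\I$, so $[A]$ is not an atom.
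\end{proof}

\begin{lemma}\label{lem: small points}
If $\I$ is $F_\sigma$ and $F_\I$ is not clopen in $\omega^*$, then there is $B\notin\I$ with $\lim_{n\in B}\varphi(\{n\})=0$.
\end{lemma}

\begin{proof}
For $k\ge1$ let $S_k=\{n\mid\varphi(\{n\})<1/k\}$. No infinite subset of $\omega\setminus S_k$ is in $\I$. So if $S_k\in\I$, then $F_\I=(\omega\setminus S_k)^*$ is clopen. Hence $S_k\notin\I$ for all $k$, and \cref{lem: Fsigma}(3) gives $B$.
\end{proof}

\subsection{Continuous liftings}

A map $f:F_\I\to\omega^*$ has a dual homomorphism $\Phi_f:\pow(\omega)\to\pow(\omega)/\I$, which sends $Y$ to the clopen set $f^{-1}[Y^*]$. It vanishes on finite sets. A function $\Theta$ with values in $\pow(\omega)$ \emph{lifts} a function $\Phi$ on a family $\mathcal J$ if $\Phi(Y)=[\Theta(Y)]$ for all $Y\in\mathcal J$.

Our only use of Todor\v{c}evi\'c's Open Coloring Axiom $\OCA$ and of Martin's Axiom for $\sigma$-linked posets is through the next theorem. The conjunction of these axioms is consistent relative to ZFC \cite{Tod89}.

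\begin{theorem}[Farah \cite{Far00}, {\cite[Sec.~1.1]{Far24}}]\label{thm: Farah}
Assume $\OCA$ and $\MA$. If $\I$ is an analytic $P$-ideal and $\Phi:\pow(\omega)\to\pow(\omega)/\I$ is a homomorphism, then some continuous $\Theta:\pow(\omega)\to\pow(\omega)$ lifts $\Phi$ on a nonmeager ideal.
\end{theorem}

The following lemma is an application of the usual method of stabilizers (see \cite{Far00}).

\begin{lemma}\label{lem: blocks}
Let $X,B\subseteq\omega$ with $X$ infinite. Suppose that $\Psi:\pow(X)\to\pow(\omega)/\I$ preserves finite unions and differences, vanishes on finite sets, and is lifted on $\pow(X)$ by a continuous $\Theta:\pow(X)\to\pow(B)$. Then there are $x_0<x_1<\cdots$ in $X$ and pairwise disjoint finite sets $v_i\subseteq B$ such that for every $E\subseteq\omega$,
\[
\Psi(\{x_i\mid i\in E\})=\Big[\bigcup\nolimits_{i\in E}v_i\Big].
\]
\end{lemma}

\begin{proof}
We may assume $X=\omega$. We recursively choose $0=x_0<x_1<\cdots$, $0=m_0<m_1<\cdots$, and sets $u_i\subseteq(x_i,x_{i+1})$ so that:
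\begin{enumerate}
\item[(a)] for all $s,t\subseteq[0,x_i]$ and $Y\subseteq[x_{i+1},\infty)$,
\[
\varphi\big((\Theta(s\cup u_i\cup Y)\mathbin{\triangle}\Theta(t\cup u_i\cup Y))\setminus m_{i+1}\big)\le2^{-i};
\]
\item[(b)] $\Theta(Z)\cap m_{i+1}$ depends only on $Z\cap x_{i+1}$.
\end{enumerate}
Suppose $x_i$ and $m_i$ are given. For $m>m_i$, let $\mathcal D_m$ consist of all $Y\subseteq(x_i,\infty)$ such that
\[
\varphi\big((\Theta(s\cup Y)\mathbin{\triangle}\Theta(t\cup Y))\setminus m\big)\le2^{-i}\quad\text{for all }s,t\subseteq[0,x_i].
\]
Each $\mathcal D_m$ is closed. These sets cover $\pow((x_i,\infty))$, because $\Psi(s\cup Y)=\Psi(t\cup Y)$. By the Baire Category Theorem, there are $m_{i+1}>m_i$, $k>x_i$, and $u_i\subseteq(x_i,k)$ such that $u_i\cup Y\in\mathcal D_{m_{i+1}}$ for all $Y\subseteq[k,\infty)$. Since $\Theta$ is uniformly continuous, (b) holds for some $x_{i+1}\ge k$. Then (a) holds as well.

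Let $M_i=[m_i,m_{i+1})$, and for $E\subseteq\omega$ let $Z_E=\bigcup_iu_i\cup\{x_i\mid i\in E\}$. Fix $i\ge1$. By (b), the sets $\Theta(Z_E)$ and $\Theta(Z_{E\cap[0,i]})$ agree on $M_i$. The sets $Z_{E\cap[0,i]}$ and $Z_{E\cap\{i\}}$ differ only inside $[0,x_{i-1}]$, and both meet $(x_{i-1},x_i)$ in $u_{i-1}$. So (a) for $i-1$ gives
\[
\varphi\big((\Theta(Z_E)\mathbin{\triangle}\Theta(Z_{E\cap\{i\}}))\cap M_i\big)\le2^{1-i}.
\]
Define $v_i=(\Theta(Z_{\{i\}})\setminus\Theta(Z_\varnothing))\cap M_i$ for all $i\in\omega$. For $i\ge1$, the symmetric difference of $\Theta(Z_E)\setminus\Theta(Z_\varnothing)$ and $\bigcup_{j\in E}v_j$ meets $M_i$ in a set of submeasure at most $2^{1-i}$. Hence it belongs to $\I$. It remains to note that $\Theta(Z_E)\setminus\Theta(Z_\varnothing)$ represents $\Psi(Z_E\setminus Z_\varnothing)=\Psi(\{x_i\mid i\in E\})$.
\end{proof}

We can now show, still in ZFC, that an open map must behave badly somewhere.

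\begin{proposition}\label{prop: no lifting}
Suppose that $\I$ is $F_\sigma$, that $F_\I$ is not clopen, and that $f:F_\I\to\omega^*$ is open. Then there is an infinite $Y_0\subseteq\omega$ such that for no infinite $X\subseteq Y_0$ does a continuous function lift $\Phi_f$ on $\pow(X)$.
\end{proposition}

\begin{proof}
By \cref{lem: Fsigma}, $\varepsilon>0$. Take $B$ as in \cref{lem: small points}. Since $f$ is open, $f[F_\I\cap B^*]=Y_0^*$ for some infinite $Y_0$. Suppose that $X\subseteq Y_0$ is infinite and that a continuous $\Theta$ lifts $\Phi_f$ on $\pow(X)$. For $Y\subseteq X$ put $\Psi(Y)=\Phi_f(Y)\wedge[B]$. Then $Y\mapsto\Theta(Y)\cap B$ lifts $\Psi$, and \cref{lem: blocks} gives $x_i$ and $v_i$.

Because $X\subseteq Y_0$, we have $\Psi(Y)\neq0$ for every infinite $Y\subseteq X$. So no union of infinitely many $v_i$ is in $\I$. Consequently, there is $\delta>0$ such that $\varphi(v_i)\ge\delta$ for all but finitely many $i$.

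\begin{claim}\label{clm: spread}
There is $A\subseteq\bigcup_iv_i$ such that $A\notin\I$ and $\lim_i\varphi(A\cap v_i)=0$.
\end{claim}

\begin{proof}
Fix an integer $k\ge1/\delta$. The $v_i$ are pairwise disjoint subsets of $B$, so for all large $i$ each singleton in $v_i$ has submeasure at most $1/k$. For such $i$, let $w_{k,i}$ be a minimal subset of $v_i$ with $\varphi(w_{k,i})\ge1/k$. By minimality, $\varphi(w_{k,i})\le2/k$.

For each large $j$ we have $\|\bigcup_{i\ge j}w_{k,i}\|\ge1/k>0$. By the definition of $\varepsilon$, it follows that $\|\bigcup_{i\ge j}w_{k,i}\|\ge\varepsilon$. So by lower semicontinuity, there are finite sets $E_k$ of indices, with $\min E_k$ as large as we please, such that
\[
\varphi\Big(\bigcup\nolimits_{i\in E_k}w_{k,i}\Big)>\varepsilon/2.
\]
Choose them so that $\max E_k<\min E_{k+1}$, and let $A=\bigcup_{k\ge1/\delta}\bigcup_{i\in E_k}w_{k,i}$. Then $\|A\|\ge\varepsilon/2$. Also, $\varphi(A\cap v_i)\le2/k$ for $i\in E_k$, and $A\cap v_i=\varnothing$ if $i$ is in no $E_k$.
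\end{proof}

The set $f[F_\I\cap A^*]$ is nonempty and clopen. It is contained in $\{x_i\mid i\in\omega\}^*$, since $[A]\le\Phi_f(\{x_i\mid i\in\omega\})$. So it equals $\{x_i\mid i\in E\}^*$ for some infinite $E$. By \cref{clm: spread}, there is an infinite $E'\subseteq E$ with $\sum_{i\in E'}\varphi(A\cap v_i)<\infty$. Let $Y=\{x_i\mid i\in E'\}$. As $A\subseteq B$,
\[
[A]\wedge\Phi_f(Y)=[A]\wedge\Psi(Y)=\Big[\bigcup\nolimits_{i\in E'}(A\cap v_i)\Big]=0.
\]
Thus $Y^*$ is disjoint from $f[F_\I\cap A^*]$, although it is a nonempty subset of it. This contradiction finishes the proof.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm: ideals}
Let $\I$ be an analytic $P$-ideal.
\begin{enumerate}
\item If $F_\I$ is clopen in $\omega^*$, then it is homeomorphic to $\omega^*$.
\item If $\I$ is not $F_\sigma$, then $F_\I$ admits no open map onto $\omega^*$.
\item If $\I$ is $F_\sigma$ and $F_\I$ is not clopen, then $F_\I$ admits an open map onto $\omega^*$ under \emph{CH}, and admits none under $\OCA$ and $\MA$.
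\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) is clear, and (2) follows from \cref{lem: Fsigma} and \cref{cor: necessary}.

In (3), $F_\I$ is a crowded almost $P$-space by \cref{lem: Fsigma}. So under CH it is homeomorphic to $\omega^*$ by \cref{thm: Q1}. Now assume $\OCA$ and $\MA$, and suppose that $f:F_\I\to\omega^*$ is open. Take $Y_0$ from \cref{prop: no lifting}. By \cref{thm: Farah}, a continuous function lifts $\Phi_f$ on a nonmeager ideal $\mathcal J$. The sets that have finite intersection with $Y_0$ form a meager family, so $\mathcal J$ contains an infinite $X\subseteq Y_0$. Then $\pow(X)\subseteq\mathcal J$, contrary to the choice of $Y_0$.
\end{proof}

This yields the solution of {\bf Q2}.

\begin{corollary}\label{cor: Q2}
\hfill
\begin{enumerate}
\item $F_d$ admits no open map onto $\omega^*$.
\item It is independent of \emph{ZFC} whether $F_\Sigma$ admits an open map onto $\omega^*$.
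\item There is no $g:\omega\to\omega$ such that $\beta g$ restricts to an open map of $F_d$ or of $F_\Sigma$ onto $\omega^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We have $\I_d=\Exh(\varphi)$ for $\varphi(A)=\sup_{n\ge1}|A\cap n|/n$, and $\|A\|$ is the upper density of $A$. The multiples of $k$ have density $1/k$, so $\varepsilon=0$. Apply \cref{lem: Fsigma} and \cref{thm: ideals}(2).

(2) We have $\I_\Sigma=\Exh(\varphi)$ for $\varphi(A)=\min\{1,\sum_{n\in A}1/(n+1)\}$, and here $\varepsilon=1$. Every infinite set has an infinite subset in $\I_\Sigma$, so $F_\Sigma$ is nowhere dense and hence not clopen. Apply \cref{lem: Fsigma} and \cref{thm: ideals}(3).

(3) For $F_d$ this follows from (1). For $F_\Sigma$, the continuous function $Y\mapsto g^{-1}[Y]$ would lift the dual homomorphism on all of $\pow(\omega)$, which \cref{prop: no lifting} rules out.
\end{proof}

\section{Conclusions}\label{sec: conclusions}

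\cref{cor: Q2} settles {\bf Q2}. \cref{thm: Q1} settles {\bf Q1} in weight at most $\cc$ under CH, and \cref{thm: CH} shows that the answer it gives is false whenever CH fails. We do not have a replacement for it in that case. Nor do we have an intrinsic characterization in weight greater than $\cc$, where by \cref{rem: weight} the condition of \cref{cor: necessary} is not sufficient in any model.

A natural next class consists of the sets $F_\I$ for $F_\sigma$-ideals that need not be $P$-ideals. Under CH, all of them are homeomorphic to $\omega^*$ \cite{JK84}. We expect forcing axioms to leave only the obvious examples.

\begin{conjecture}
Assume $\OCA$ and $\MA$. For an $F_\sigma$-ideal $\I$, the space $F_\I$ admits an open map onto $\omega^*$ iff $\I$ is countably generated.
\end{conjecture}

\cref{thm: ideals} confirms this for $P$-ideals, since a $P$-ideal $\I$ is countably generated exactly when $F_\I$ is clopen.

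\end{document}
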